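\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Distillable entanglement of arbitrary pure states of a coupled massive scalar field near a dilaton black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degradation of entanglement by a Garfinkle-Horowitz-Strominger (GHS) dilaton black hole is analyzed for arbitrary pure states of finitely many scalar field modes. All finite-energy entangled states remain distillable if and only if, in every mode, the channel formed by the Hawking effect and the greybody barrier is not entanglement breaking and has an effective loss of at most one half. Near the horizon this always holds. As the dilaton parameter $D$ tends to $M$, the distillable entanglement, the relative entropy of entanglement and the negativity all vanish there as $8\pi\Lambda(M-D)$, with the same explicit functional $\Lambda$ of the state. For finite initial entanglement, the mutual information tends to half its initial value and the entanglement of formation tends to zero, so no bound entanglement is left. When both observers are near the horizon, the state is either separable or distillable, and the two cases are classified completely.
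\end{abstract}

\maketitle

\section{Introduction}

Entanglement is the basic resource of quantum communication, and in a relativistic setting the amount available depends on the observer. A horizon hides part of the field, so a pure entangled state appears mixed and less entangled to someone who stays outside it \cite{FM,AFE}.

For the dilaton black holes of string theory \cite{GHS}, this effect was studied by Wang, Pan, Chen and Jing \cite{WPCJ} in the state
\begin{equation}\label{old}
\sqrt{1-\alpha^2}\,|0\rangle_A|1\rangle_B+\alpha|1\rangle_A|0\rangle_B .
\end{equation}
They found that the logarithmic negativity vanishes as $D\to M$ while the mutual information does not, and they attributed the remainder to classical correlations plus bound entanglement. Other particular states have been treated since, recently in Ref.~\cite{LLW}. The logarithmic negativity, however, is only an upper bound on the entanglement that can be distilled.

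More is known from the description of the Hawking process as a Gaussian channel \cite{BA,ABK}. The entanglement-breaking Gaussian channels were characterized by Holevo \cite{Holevo}. Hoelscher-Obermaier and van Loock showed that a one-mode Gaussian channel disentangles either all pure entangled \emph{Gaussian} states or none \cite{HvL}. Mele, Lami and Giovannetti showed that \emph{some} input remains distillable whenever such a channel is not entanglement breaking \cite{MLG}. For the ideal amplifier the distillation rate is known after optimization over inputs of unbounded energy \cite{PLOB}. Amplification on both sides destroys Gaussian entanglement at finite gain \cite{AFE}, while certain non-Gaussian families survive \cite{NMC,FZ}.

In this paper we treat every pure state, with any finite number of modes and any Schmidt rank. We find the exact condition under which all finite-energy entangled states remain distillable. It is stricter than the Gaussian condition, and we exhibit a pure entangled state that one-sided pure loss makes separable. We then obtain the leading term of the distillable entanglement itself as $D\to M$. Finally, we determine which states lose their entanglement when both observers approach the horizon.

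Section II describes the vacuum structure and the resulting channel. Section III derives the three results, and Sec.~IV summarizes them.

\section{Vacuum structure and Hawking channel of the scalar field}

We use Planck units, natural logarithms and the metric of Ref.~\cite{WPCJ},
\begin{equation}
ds^2=-\frac{r-2M}{r-2D}\,dt^2+\frac{r-2D}{r-2M}\,dr^2+r(r-2D)\,d\Omega^2 ,
\end{equation}
whose Hawking temperature is $T=1/[8\pi(M-D)]$. The geometry will enter only through $T$ and the greybody factors. The results therefore also apply to the usual Einstein-frame GHS metric, which has $T=1/(8\pi M)$, with $D\to M$ read as $T\to\infty$.

Consider modes $j=1,\dots,n$ with fixed frequencies $\omega_j>0$, and put
\begin{equation}
x_j=e^{-\omega_j/T},\qquad \epsilon_j=1-x_j,\qquad G_j=1/\epsilon_j .
\end{equation}
Formulas without the index $j$ are understood mode by mode. The exterior and interior annihilation operators $b,\tilde b$ are related to the Kruskal operators $a,\tilde a$ and their vacuum by \cite{WPCJ}
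\begin{equation}\label{bog}
a=\sqrt G\,b-\sqrt{G-1}\,\tilde b^\dagger,\qquad
\tilde a=\sqrt G\,\tilde b-\sqrt{G-1}\,b^\dagger,\qquad
|0\rangle_K=\sqrt\epsilon\,e^{\sqrt x\,b^\dagger\tilde b^\dagger}|0\rangle .
\end{equation}
As in Ref.~\cite{WPCJ}, Bob's excitations are placed in the modes $a_j$. The scope of this choice is discussed in Ref.~\cite{Bruschi}.

The most general pure state of Alice's system and these modes is
\begin{equation}
|\Psi\rangle=\psi(a^\dagger)|0\rangle_K,\qquad
\int\|\psi(z)\|^2d\gamma=1,\qquad d\gamma=\pi^{-n}e^{-|z|^2}d^{2n}z .
\end{equation}
Here the Bargmann function $\psi$ is entire on $\mathbb C^n$, takes values in Alice's Hilbert space $\mathcal H_A$, and obeys $\|\psi(z)\|\le e^{|z|^2/2}$. Equation (\ref{bog}) gives
\begin{equation}\label{ext}
|\Psi\rangle=\psi(\sqrt\epsilon\,b^\dagger)|0\rangle_K,\qquad
\tilde a_j^\dagger|\Psi\rangle=\big[\sqrt{\epsilon_j}\,\tilde b_j^\dagger\psi-\sqrt{x_j}\,\partial_j\psi\big](\sqrt\epsilon\,b^\dagger)|0\rangle_K .
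\end{equation}
We identify the exterior vector $f(\sqrt\epsilon\,b^\dagger)|0\rangle$ with the holomorphic function $f$ in $L^2(\gamma_\epsilon)$, where $d\gamma_\epsilon=\prod_j(\pi\epsilon_j)^{-1}e^{-|z_j|^2/\epsilon_j}d^2z_j$. Let $|z)$ be the unnormalized coherent state of amplitude $\sqrt G\,\bar z$, so that $(z|f\rangle=f(z)$. Tracing out the interior, we obtain the state $\rho$ shared by Alice and an observer Bob near the horizon:
\begin{equation}\label{kernel}
(z|\rho|z')=|\psi(z)\rangle\langle\psi(z')|\prod_j\epsilon_j\,e^{(G_j-1)z_j\bar z_j'} .
\end{equation}

If Bob is outside the potential barrier, he receives $\sqrt\Gamma\,b+\sqrt{1-\Gamma}\,b_{\rm in}$ instead of $b$ \cite{ABK}. Here $\Gamma$ is the greybody factor, and the incoming mode $b_{\rm in}$ has thermal occupation $n_e\ge0$. The field mass $\mu$ and the curvature coupling $\xi$ appear in the radial potential and act only through $\Gamma$. The setting of Ref.~\cite{WPCJ} is $\Gamma=1$. In general each mode passes through a channel $\Phi$, fixed by its action on normalized coherent states,
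\begin{equation}\label{channel}
\langle\beta|\Phi(|\zeta\rangle\langle\zeta|)|\beta\rangle=\frac1g\,e^{-|\beta-\sqrt\tau\zeta|^2/g},\qquad g=1+\nu,\qquad \eta=\frac{\tau}{g},
\end{equation}
with gain $\tau=\Gamma G$ and noise $\nu=\Gamma(G-1)+(1-\Gamma)n_e$.

This channel is a pure loss of transmissivity $\eta$ followed by an ideal amplifier of gain $g$. We call $1-\eta$ its effective loss. It breaks the entanglement of every input exactly when $\tau\le\nu$ \cite{Holevo}. A further attenuator multiplies $\tau$ and $\nu$ by a common factor, and a further ideal amplifier does the same to $\tau$ and $g$.

\section{Entanglement of general pure states in the dilaton spacetime}

\subsection{Condition for survival of entanglement}

In this subsection the channels (\ref{channel}) may have any physical parameters. We call a state \emph{one-copy distillable} if $\langle\phi|\rho^{T_A}|\phi\rangle<0$ for some $\phi$ of Schmidt rank two. Local projections then produce an entangled pair of qubits, so the distillable entanglement is positive \cite{HHH}. If a state has this property after a channel on Bob's side, it had it before, as the Kraus decomposition shows. The property also survives Bob's filter $t^{\hat n}$, where $\hat n$ is the number operator and $0<t\le1$, because the filter has dense range.

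We first express the partial transpose in closed form. On the product of the input and output Fock spaces, whose annihilation operators we again call $a$ and $b$, define
\begin{equation}\label{W}
W=\prod_j\frac{(-s_j)^{d_j^\dagger d_j}}{g_j},\qquad
d=\frac{\sqrt\tau\,a-b}{\sqrt{1+\tau}},\qquad s=\frac{\tau-\nu}{1+\nu}\in[-1,1].
\end{equation}
Since $1+s=(1+\tau)/g$, the expectation of $W$ in $|\zeta\rangle|\beta\rangle$ is the right side of Eq.~(\ref{channel}). Coherent projectors span a dense subspace of the trace class, so $\Tr[Y\Phi(X)]=\Tr[W(X\otimes Y)]$ for all trace-class $X,Y$.

Let $|\Psi\rangle=\sum_i\sqrt{\lambda_i}|i\rangle|\varphi_i\rangle$ be the Schmidt decomposition. For output vectors $f,h$ we then have
\[
\langle i,f|\rho^{T_A}|k,h\rangle
=\sqrt{\lambda_i\lambda_k}\,\langle f|\Phi(|\varphi_k\rangle\langle\varphi_i|)|h\rangle
=\sqrt{\lambda_i\lambda_k}\,\langle\varphi_i,f|W|\varphi_k,h\rangle ,
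\]
that is,
\begin{equation}\label{PT}
\rho^{T_A}=LWL^\dagger,\qquad L=\sum_i\sqrt{\lambda_i}\,|i\rangle\langle\varphi_i|\otimes 1 .
\end{equation}
Suppose that $\Psi$ is entangled and that $\tau_j>\nu_j$ for all $j$. We use the test vector
\begin{equation}
\phi=\lambda_1^{-1/2}|1\rangle|\varphi_2\rangle-\lambda_2^{-1/2}|2\rangle|\varphi_1\rangle,\qquad
F=L^\dagger\phi=\varphi_1\otimes\varphi_2-\varphi_2\otimes\varphi_1 .
\end{equation}

\emph{Loss below one half.} Let all $\eta_j>1/2$. Bob brings each gain to unity. If $\tau\ge1$ he attenuates, and the noise becomes $\nu/\tau<1$. If $\tau<1$ he amplifies, and it becomes $1/\eta-1<1$. Afterwards all $s_j>0$, and $(-1)^{\sum_jd_j^\dagger d_j}$ is the operator that exchanges the two Fock spaces. Since $F$ is antisymmetric,
\begin{equation}\label{swap}
\langle\phi|\rho^{T_A}|\phi\rangle=-\Big\langle F\Big|\prod_j g_j^{-1}s_j^{\,d_j^\dagger d_j}\Big|F\Big\rangle<0 .
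\end{equation}

\emph{Loss equal to one half.} Now let all $\eta_j\ge1/2$, and let Bob's mean particle number in $\Psi$ be finite. A mode with $\eta=1/2$ and $\tau>\nu$ has $\tau<1$, and Bob amplifies it to $\tau=1-\delta$ with $\delta$ small. He brings every other mode to $\tau=1$ as above and adds classical noise until $\nu=1-\delta$. In both cases $s_j=\delta/2+O(\delta^2)$.

Let $\Pi_0$ project on the vacuum of all the $d$ modes, and let $\Pi_j$ project on the states whose only $d$ quantum is in $d_j$. Then
\begin{equation}\label{edge}
\Big(\prod_jg_j\Big)W\le\Pi_0-\sum_js_j\Pi_j+\max_js_j^2 .
\end{equation}
These projectors arise from those at $\delta=0$ by beam splitters of angle $O(\delta)$. The vector $F$ is in the domain of the generators $a_j^\dagger b_j-a_jb_j^\dagger$, because $\varphi_1$ and $\varphi_2$ have finite mean particle number. At $\delta=0$ antisymmetry gives $\Pi_0F=0$, so $\|\Pi_0F\|^2=O(\delta^2)$.

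At $\delta=0$, moreover, $\Pi_jF=0$ means that the Bargmann functions obey $\varphi_1\partial_j\varphi_2-\varphi_2\partial_j\varphi_1=0$. This cannot hold for all $j$, since $\varphi_1/\varphi_2$ is not constant. Equation (\ref{edge}) therefore gives $\langle F|W|F\rangle<0$ for small $\delta$.

\emph{Arbitrary loss.} Assume instead that
\begin{equation}\label{moment}
\Big\langle\Psi\Big|\prod_jc_j^{\hat n_j}\Big|\Psi\Big\rangle<\infty
\quad\text{for some } c_j\ge1\text{ with } c_j>2(1-\eta_j).
\end{equation}
Then $\Psi\propto t^{\hat n}\Psi'$, where $t=c^{-1/2}$ and $\Psi'$ is normalized and entangled. Between unnormalized coherent states, Eq.~(\ref{channel}) reads
\[
g^{-1}\exp\big[(1-\eta)|\zeta|^2+(1-1/g)|\beta|^2+2\sqrt{\eta/g}\;{\rm Re}\,\bar\beta\zeta\big].
\]
Comparing the three coefficients shows that
\begin{equation}\label{filter}
\Phi_{\eta,g}(t^{\hat n}Xt^{\hat n})=\frac{g'}{g}\;t'^{\,\hat n}\,\Phi_{\eta',g'}(X)\,t'^{\,\hat n},
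\end{equation}
where
\[
1-\eta'=t^2(1-\eta),\qquad t'^2=1-\frac1g+\frac{t^2\eta}{g\eta'}\le1,\qquad g'=\frac{t'^2g\eta'}{t^2\eta}\ge1 .
\]
The condition $\tau>\nu$ is equivalent to $(1-\eta)(1-1/g)<\eta/g$. Passing to the primed parameters multiplies both sides by $t^2/t'^2$, so the condition is preserved. Also $\eta'>1/2$. The output of $\Psi'$ is thus one-copy distillable by Eq.~(\ref{swap}), and so is that of $\Psi$ by Eq.~(\ref{filter}). Exchange witnesses combined with number filters were used for particular states in Ref.~\cite{FZ}.

\emph{A state that loss disentangles.} Take one mode with $0<\eta<1/2$, and put $t^2=1/[2(1-\eta)]$ and $t'^2=\eta/(1-\eta)$. Both are below one. With quadrature eigenstates $|y\rangle$, consider the grid state of Gottesman-Kitaev-Preskill type \cite{GKP}
\begin{equation}\label{grid}
|\Psi\rangle\propto\sum_{m\in\mathbb Z}|m\bmod2\rangle_A\otimes t^{\hat n}\big|m/\sqrt2\big\rangle .
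\end{equation}
Mehler's formula gives $\|t^{\hat n}|y\rangle\|^2\propto\exp[-y^2(1-t^2)/(1+t^2)]$. The series therefore converges in norm, and $\langle c^{\hat n}\rangle<\infty$ for every $0<c<2(1-\eta)$. The state is entangled, because the even and odd combs are linearly independent.

Let $V_\eta$ be the beam-splitter isometry that implements the loss. On number states one checks that $V_\eta t^{\hat n}=(t'^{\,\hat n}\otimes1)V_{1/2}$. The wave function of $V_{1/2}|m/\sqrt2\rangle$ is proportional to $\delta(y_B+y_E-m)\,e^{-(y_B-y_E)^2/4}$, where $E$ is the lost mode. At $y_E=k-q$, with $k\in\mathbb Z$ and $0\le q<1$, Alice and Bob are left with the vector
\[
\Xi_k(q)=\sum_{l\in\mathbb Z}v_{l-k}(q)\otimes t'^{\,\hat n}|l+q\rangle,\qquad
v_m(q)=e^{-(m+2q)^2/4}|m\bmod2\rangle .
\]
We used that $l+k$ and $l-k$ have the same parity. This is a convolution of absolutely summable sequences, so its Fourier series is a product vector,
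\begin{equation}
\widehat\Xi(q,\vartheta)=\sum_ke^{ik\vartheta}\,\Xi_k(q)
=\Big(\sum_me^{-im\vartheta}v_m(q)\Big)\otimes\Big(\sum_le^{il\vartheta}\,t'^{\,\hat n}|l+q\rangle\Big).
\end{equation}
By Parseval's identity, the state after the loss is proportional to $\int_0^1dq\int_0^{2\pi}d\vartheta\,|\widehat\Xi\rangle\langle\widehat\Xi|$. It is separable, and the subsequent amplifier keeps it so. When there are several modes, the others can be left in the vacuum.

We have thus proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Every pure entangled state of finite mean particle number remains distillable if and only if}
\begin{equation}\label{criterion}
\tau_j>\nu_j\quad\text{and}\quad\eta_j\ge\tfrac12\qquad\text{for all }j .
\end{equation}
\emph{Otherwise some such state becomes separable. If only $\tau_j>\nu_j$ is assumed, every pure entangled state obeying (\ref{moment}) remains distillable. This covers all states when all $\eta_j>1/2$, and for $\eta<1/2$ the constant $2(1-\eta)$ cannot be lowered.}
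\medskip

Near the horizon $\eta=1$ and $\tau-\nu=1$, so every pure entangled state is distillable for every $D<M$. Outside the barrier, Eq.~(\ref{criterion}) becomes
\begin{equation}
\Gamma>(1-\Gamma)n_e,\qquad
\Gamma\ge(1-\Gamma)(1+n_e)\big[1-e^{-8\pi\omega(M-D)}\big].
\end{equation}
The independence of $\mu$ and $\xi$ found in Ref.~\cite{WPCJ} thus reflects the choice $\Gamma=1$. For states with a bounded number of particles, such as (\ref{old}), the first inequality suffices. At fixed $\Gamma$ and $n_e$, the second becomes easier to satisfy as $D$ grows, because the Hawking effect amplifies the signal before the barrier attenuates it.

\subsection{The limit $D\to M$}

We now take $\Gamma=1$ and let $T\to\infty$ with $\Psi$ fixed, so that $T\epsilon_j\to\omega_j$. Let $E_d$ be the entanglement distillable with two-way classical communication, $E_r$ the relative entropy of entanglement, $E_f$ the entanglement of formation, $I$ the mutual information, and $\mathcal N=(\|\rho^{T_A}\|_1-1)/2$ the negativity. We use the standard bounds \cite{DW,VP}
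\begin{equation}\label{chain}
I-S(\rho_A)\le E_d\le E_r ,
\end{equation}
the first for $S(\rho_A)<\infty$. It extends from finite dimensions by replacing the tails on both sides with flags. This does not increase $S(\rho_A)$, and $I$ is lower semicontinuous.

Let $P(z)$ be the projector on $\psi(z)$, defined outside a null set, and put
\begin{equation}\label{K}
u_j=\partial_j\psi-\bar z_j\psi,\qquad
K_j=\int\|(1-P)\partial_j\psi\|^2d\gamma,\qquad
\Lambda=\sum_j\omega_jK_j .
\end{equation}
With $\mathcal D$ the displacement operator, $e^{-|z|^2/2}u_j=\langle0|a_j\mathcal D(\bar z)^\dagger|\Psi\rangle$. Displaced number states resolve the identity, so $\int\|u_j\|^2d\gamma=1$. Since $(1-P)u_j=(1-P)\partial_j\psi$, we get
\begin{equation}\label{fisher}
\int\|Pu_j\|^2d\gamma=1-K_j .
\end{equation}
We also note that
\begin{equation}\label{dP}
\bar\partial_jP=\frac{|\psi\rangle\langle\partial_j\psi|(1-P)}{\|\psi\|^2} .
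\end{equation}
Hence $\Lambda=0$ exactly when $P$ is constant, that is, when $\Psi$ is a product state.

\emph{Lower bound on $E_d$.} Assume first that $S(\rho_A)<\infty$, and let $\Pi$ project on the support of $\rho$. Let $r_k,|k\rangle$ and $q_l,|l\rangle$ be the nonzero eigenvalues and the eigenvectors of $\rho$ and $\rho_B$, and put $o_{kl}=\langle k|(1\otimes|l\rangle\langle l|)|k\rangle$. Jensen's inequality gives
\begin{equation}\label{jensen}
I-S(\rho_A)=\sum_{k,l}r_ko_{kl}\ln\frac{r_k}{q_l}\ge-\ln\Tr[\Pi(1\otimes\rho_B)] .
\end{equation}

We estimate this trace with the basic identity of the $L^2$ theory of $\bar\partial$ \cite{Hormander}. By Eq.~(\ref{ext}), the support of $\rho$ is spanned by the products of $\psi(z)$ with monomials. Regard $\Pi$ as a projector in $L^2(\gamma_\epsilon;\mathcal H_A)$. Then $\Pi=\Pi P$. Since the range of $\Pi$ consists of holomorphic functions, $\Pi\bar\partial_j^*=0$ on smooth functions of compact support, where $\bar\partial_j^*=\bar z_j/\epsilon_j-\partial_j$.

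Choose a smooth cutoff $0\le\theta\le1$ with compact support in $\{\psi\ne0\}$, and set $X_j=\theta\,\bar\partial_jP$. For a holomorphic $f$ write $f_i=f|i\rangle$. Using $[\bar\partial_j,\bar\partial_k^*]=\delta_{jk}/\epsilon_j$, we find
\begin{align}
\|\Pi f_i\|^2\le{}&\Big\|Pf_i-\sum_j\epsilon_j\bar\partial_j^*(X_jf_i)\Big\|^2\nonumber\\
={}&\|Pf_i\|^2-\sum_j\epsilon_j\Big[2\,{\rm Re}\big\langle(\bar\partial_jP)f_i,X_jf_i\big\rangle-\|X_jf_i\|^2\Big]\nonumber\\
&+\sum_{j,k}\epsilon_j\epsilon_k\big\langle(\bar\partial_kX_j)f_i,(\bar\partial_jX_k)f_i\big\rangle .
\end{align}
Sum over $i$, and average $f$ over the spectral decomposition of $\rho_B$. By Eq.~(\ref{kernel}), the average of $|f|^2d\gamma_\epsilon$ is $\|\psi\|^2d\gamma$. The $\bar\partial_kX_j$ have bounded Hilbert-Schmidt norm and do not depend on $T$. With $\Tr P=1$ and Eq.~(\ref{dP}), we obtain
\[
\Tr[\Pi(1\otimes\rho_B)]\le1-\sum_j\epsilon_j\int(2\theta-\theta^2)\|(1-P)\partial_j\psi\|^2d\gamma+O(T^{-2}).
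\]
Letting $T\to\infty$ and then $\theta\uparrow1$ gives
\begin{equation}\label{lower}
\liminf TE_d\ge\liminf T[I-S(\rho_A)]\ge\Lambda .
\end{equation}

If $S(\rho_A)=\infty$, Alice first applies the projector $Q_m$ on her first $m$ Schmidt vectors. With the success probability included, $\liminf TE_d$ is at least the value of $\Lambda$ computed from the unnormalized function $Q_m\psi$. Fatou's lemma for $m\to\infty$ again gives $\liminf TE_d\ge\Lambda$.

\emph{Upper bound on $E_r$.} As in Ref.~\cite{PLOB}, we compare with a state at the entanglement-breaking threshold. Put each partner mode $\tilde a_j$ in the thermal state with weights $x_j\epsilon_j^k$, $k=0,1,\dots$. Since $b=\sqrt G\,a+\sqrt{G-1}\,\tilde a^\dagger$, this makes $\nu=\tau=G$, and the output $\sigma$ is separable.

Let $\rho_j$ be the exterior state of $\tilde a_j^\dagger\Psi$, and let $\rho_0=\rho$. Then $\sigma\ge(\prod_jx_j)(\rho+\sum_j\epsilon_j\rho_j)$. With $S(X\|Y)=\Tr X(\ln X-\ln Y)$, operator monotonicity of the logarithm gives
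\begin{equation}\label{Er}
E_r\le\sum_j\frac{\omega_j}{T}+S\Big(\rho\,\Big\|\,\rho+\sum_j\epsilon_j\rho_j\Big).
\end{equation}
Take the interior trace in Eq.~(\ref{ext}) with coherent states of amplitude $\sqrt G z$. For $j=0,\dots,n$ this gives
\begin{equation}\label{ens}
\rho_j=\int U_z|\chi_j(z)\rangle\langle\chi_j(z)|U_z^\dagger\,d\gamma ,
\end{equation}
where $U_z=\mathcal D(\sqrt{G-1}\,\bar z)$ acts on Bob's modes and
\[
\chi_0=\psi(\sqrt x\,z+\sqrt\epsilon\,b^\dagger)|0\rangle,\qquad
\chi_j=\bar z_j\chi_0-\sqrt{x_j}\,(\partial_j\psi)(\sqrt x\,z+\sqrt\epsilon\,b^\dagger)|0\rangle .
\]
For each $z$, the growth bound on $\psi$ and dominated convergence give $\chi_0\to\psi(z)\otimes|0\rangle$ and $\chi_j\to-u_j(z)\otimes|0\rangle$ in norm.

By joint convexity, the last term of Eq.~(\ref{Er}) is at most $-\int\Delta\,d\gamma$, where
\[
\Delta=-S\big(\chi_0\chi_0^\dagger\,\big\|\,\chi_0\chi_0^\dagger+B\big)\ge0,\qquad B=\sum_{j\ge1}\epsilon_j\chi_j\chi_j^\dagger .
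\]
Fix $z$ with $\psi(z)\ne0$, and use homogeneity to scale $\chi_0$ to unit norm. The largest eigenvalue of $\chi_0\chi_0^\dagger+B$ is at least $1+\langle\chi_0|B|\chi_0\rangle$. There are at most $n$ other nonzero eigenvalues $\lambda$, each at most $\|B\|$. The weight $w$ of $\chi_0$ on such an eigenvector satisfies $w\le\lambda$, and the eigenvalue equation gives $(1-\lambda)\sqrt w\le\|B\|$. Its contribution to $\Delta$ is therefore $w\ln\lambda\ge w\ln w=O(T^{-2}\ln T)$.

Undoing the scaling, we find $\liminf T\Delta\ge\sum_j\omega_j\|Pu_j\|^2$. Fatou's lemma and Eq.~(\ref{fisher}) now yield
\begin{equation}\label{upper}
\limsup TE_r\le\sum_j\omega_j-\sum_j\omega_j(1-K_j)=\Lambda .
\end{equation}

\emph{Negativity.} In Eq.~(\ref{W}) we now have $s=1/g=\epsilon$. The operator $Y_z=\mathcal D_a(\bar z)\mathcal D_b(\sqrt G\,\bar z)$ leaves $d$ fixed and displaces the orthogonal mode by $\sqrt{1+G}\,\bar z$. For a multi-index $k$, let $|k\rangle$ contain $k$ quanta in the $d$ modes and none in the orthogonal modes. Resolving the identity of the latter by coherent states turns Eq.~(\ref{PT}) into
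\[
\rho^{T_A}=\prod_j(1+\epsilon_j)\sum_k(-\epsilon)^k\,\mathcal M(|k\rangle\langle k|),\qquad
\mathcal M(X)=\int\frac{d^{2n}z}{\pi^n}\,LY_zXY_z^\dagger L^\dagger .
\]
The map $\mathcal M$ is completely positive, and it preserves the trace because $\sum_i\lambda_i=1$. Since $d_j^\dagger|0\rangle=a_j^\dagger|0\rangle+O(T^{-1/2})$, we have, in trace norm,
\begin{equation}\label{PTexp}
\rho^{T_A}=\prod_j(1+\epsilon_j)\Big[\sigma_0-\sum_{j\ge1}\epsilon_j\sigma_j\Big]+O(T^{-3/2}),\qquad
\sigma_j=\int|\bar u_j\rangle\langle\bar u_j|\otimes|\kappa_z\rangle\langle\kappa_z|\,d\gamma .
\end{equation}
Here $u_0=\psi$, the bar conjugates components in the Schmidt basis, and $\kappa_z$ is $|z)$ normalized.

By first-order perturbation theory, the trace of the negative part of $T(\psi\psi^\dagger-\sum_j\epsilon_ju_ju_j^\dagger)$ tends to $\sum_j\omega_j\|(1-P)u_j\|^2$. It is bounded by $\sum_j\omega_j\|u_j\|^2$. Convexity and dominated convergence give $\limsup T\mathcal N\le\Lambda$.

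For the converse, let $Z$ project on the kernel of $\sigma_0$. This kernel contains every normalizable holomorphic $H$ with $\psi(z)\cdot H(z)\equiv0$, where the dot is the bilinear product. Fix $j$ and a point $z_0$ at which $\psi\neq0$ and $(1-P)u_j\ne0$. Let $v$ be the unit vector along $\overline{(1-P)u_j}$ at $z_0$, so that $v\cdot\psi(z_0)=0$. Choose $e$ with $e\cdot\psi(z_0)=1$. Then
\[
H(z)=\big[(e\cdot\psi(z))\,v-(v\cdot\psi(z))\,e\big]\kappa_{z_0}(z)
\]
lies in the kernel. The measure $|\kappa_{z_0}|^2d\gamma_\epsilon$ is a Gaussian of variance $\epsilon$ centered at $z_0$, so $\|H-v\kappa_{z_0}\|\to0$. From $Z\ge HH^\dagger/\|H\|^2$ we get
\[
\liminf\|Z(\bar u_j\otimes\kappa_{z_0})\|^2\ge\|(1-P)u_j\|^2\quad\text{at }z_0 .
\]
Fatou's lemma gives $\liminf\Tr Z\sigma_j\ge K_j$. Since $\mathcal N\ge-\Tr Z\rho^{T_A}$, it follows that $\liminf T\mathcal N\ge\Lambda$.

\emph{Entanglement of formation.} Let $S(\rho_A)<\infty$. Equation (\ref{ens}) decomposes $\rho$ into pure states with weights $\|\chi_0\|^2d\gamma$. Their normalized marginals $\varrho_z$ average to $\rho_A$ and tend pointwise to $P(z)$. The weights converge to $\|\psi\|^2d\gamma$ in total variation, by Scheff\'e's lemma.

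Write $S(X)=-\Tr X\ln X$ also for subnormalized $X$. Pinching gives
\[
S(\varrho_z)\le S(Q_m\varrho_zQ_m)+S(Q_m^\perp\varrho_zQ_m^\perp).
\]
The first term is bounded and tends to $-q\ln q\le1-q$, where $q=\Tr Q_mP$. The limit of its average is thus at most $\sum_{i>m}\lambda_i$. By concavity, the average of the second term is at most $-\sum_{i>m}\lambda_i\ln\lambda_i$. Letting $m\to\infty$ shows that $E_f\to0$.

Together with Eqs.~(\ref{chain}), (\ref{lower}) and (\ref{upper}), this proves the following.

\medskip
\noindent\textbf{Result 2.} \emph{For every pure state and $\Gamma=1$,}
\begin{equation}\label{law}
\lim_{D\to M}\frac{E_d}{M-D}=\lim_{D\to M}\frac{E_r}{M-D}=\lim_{D\to M}\frac{\mathcal N}{M-D}=8\pi\Lambda ,
\end{equation}
\emph{where $\Lambda$ is given by Eq.~(\ref{K}) and is positive for every entangled state. If $S(\rho_A)<\infty$, then also}
\begin{equation}
I=S(\rho_A)+8\pi\Lambda(M-D)+o(M-D),\qquad E_f\to0 .
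\end{equation}
\medskip

The logarithmic negativity $\ln(1+2\mathcal N)$ therefore overestimates the distillable entanglement by exactly a factor of two in this limit. Since $E_f\to0$, the remaining mutual information contains no bound entanglement. Indeed, by Eq.~(\ref{kernel}) a coherent-state measurement by Bob leaves Alice in a pure state. The classical correlation \cite{HV} thus equals $S(\rho_A)$, which is the whole limiting value of $I$.

For the state (\ref{old}) we have $\psi=\sqrt{1-\alpha^2}\,z|0\rangle+\alpha|1\rangle$, and
\begin{equation}
E_d=8\pi\omega(M-D)\int_0^\infty\frac{\alpha^2(1-\alpha^2)\,e^{-y}\,dy}{\alpha^2+(1-\alpha^2)y}+o(M-D).
\end{equation}
The coefficient is not symmetric under $\alpha^2\leftrightarrow1-\alpha^2$. The splitting that Ref.~\cite{WPCJ} observed in the logarithmic negativity is therefore also present in the distillable entanglement.

For a two-mode squeezed vacuum with Schmidt weights proportional to $\lambda^k$, Eq.~(\ref{K}) gives $K=\lambda$. As $\lambda\to1$, this recovers the amplifier capacity $\ln[G/(G-1)]=\omega/T$ of Ref.~\cite{PLOB}.

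Equation (\ref{law}) also applies to the Greenberger-Horne-Zeilinger state $\psi=(|0\rangle+z_1z_2z_3|1\rangle)/\sqrt2$. The series given for $2\mathcal N$ in this case in Ref.~\cite{LLW} tends to $(\sqrt\pi/2)^3$, whereas Eq.~(\ref{law}) shows that the limit is zero.

\subsection{Both observers near the horizon}

Finally, let Alice and Bob hold distinct finite sets of modes, all with $\Gamma=1$. The Bargmann function is now a scalar $\psi(z,w)$. Let $N_A$ and $N_B$ be the diagonal matrices of their Hawking occupations $G_j-1$. Equation (\ref{kernel}) becomes
\begin{equation}\label{two}
(z,w|\rho|z',w')\propto\psi(z,w)\,\overline{\psi(z',w')}\,\exp\big(z^{\mathsf T}N_A\bar z'+w^{\mathsf T}N_B\bar w'\big).
\end{equation}

Suppose that $\rho$ is not one-copy distillable. Then $\rho^{T_A}$ is positive on the span of any two product coherent states. The corresponding $2\times2$ determinant gives
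\begin{equation}\label{minor}
|\psi(z',w)\psi(z,w')|^2\le e^{q}\,|\psi(z,w)\psi(z',w')|^2,\qquad
q=\delta z^\dagger N_A\delta z+\delta w^\dagger N_B\delta w ,
\end{equation}
with $\delta z=z-z'$ and $\delta w=w-w'$. Such minors, with a vanishing diagonal element, were used for particular families in Ref.~\cite{NMC}.

Fix $(z',w')$ with $\psi(z',w')\ne0$, and consider
\[
R(z,w)=\frac{\psi(z,w)\,\psi(z',w')}{\psi(z,w')\,\psi(z',w)} .
\]
Equation (\ref{minor}) and its version with $w\leftrightarrow w'$ give $e^{-q}\le|R|^2\le e^q$ wherever $R$ is defined. By Riemann's extension theorem, $R$ is entire and has no zeros. The real part of $\ln R$ grows at most quadratically, so $\ln R$ is a polynomial of degree at most two. Since $R=1$ when $\delta z=0$ or $\delta w=0$, we have $R=\exp(\delta z^{\mathsf T}C\,\delta w)$ for some matrix $C$. Inserting this in the bound on $|R|$, we conclude that
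\begin{equation}\label{class}
\psi(z,w)=f(z)\,h(w)\,e^{z^{\mathsf T}Cw},\qquad\big\|N_A^{-1/2}CN_B^{-1/2}\big\|\le1 ,
\end{equation}
with $f$ and $h$ entire.

Conversely, assume Eq.~(\ref{class}). The norm bound makes $\left(\begin{smallmatrix}N_A&C\\ C^\dagger&N_B\end{smallmatrix}\right)$ positive semidefinite, so it is the covariance of a centered circular complex Gaussian vector $(\zeta,\beta)$. Averaging the outer product of the product vector
\[
f(z)e^{z\cdot\zeta}\;h(w)e^{w\cdot\bar\beta}
\]
with itself over $(\zeta,\beta)$ reproduces Eq.~(\ref{two}). These vectors are almost surely normalizable, by Tonelli's theorem and $\Tr\rho=1$. Hence $\rho$ is separable, and we have proved the following.

\medskip
\noindent\textbf{Result 3.} \emph{When both observers are near the horizon, a pure state becomes separable if and only if it has the form (\ref{class}). Every other pure state remains one-copy distillable.}
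\medskip

For one mode on each side and constant $f,h$, this is the Gaussian threshold of Ref.~\cite{AFE}. In general it shows that only locally filtered Gaussian states can lose their entanglement at finite temperature. If $C\ne0$, the state (\ref{class}) has infinite Schmidt rank, because distinct exponentials are linearly independent. Every entangled pure state of finite Schmidt rank therefore remains distillable for all $D<M$.

\section{Summary}

We have studied arbitrary pure states of finitely many modes of a coupled massive scalar field in the GHS dilaton spacetime. All finite-energy entangled states remain distillable exactly under the condition (\ref{criterion}). This condition always holds near the horizon, and outside the barrier it involves the field mass and the coupling through the greybody factor. When the effective loss exceeds one half, the grid state (\ref{grid}) becomes separable, even where all pure Gaussian entanglement survives.

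For an observer near the horizon, the distillable entanglement vanishes as $8\pi\Lambda(M-D)$ when $D\to M$, which is asymptotically half the logarithmic negativity. For finite initial entanglement, half the mutual information remains in this limit, and none of it is bound entanglement. When both observers are near the horizon, the state is separable in the case (\ref{class}) and distillable otherwise. Mixed initial states, and the distillation rate for $\Gamma<1$, are not covered by these results.

\end{document}
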